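# A contraction proof of Karlsson's pushout theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karlsson showed that the Chekanov–Eliashberg algebra of a Legendrian link in the boundary of a 2n-ball with handles of index at most n−2 is quasi-isomorphic to a pushout of algebras computed in 1-jet spaces. We give a simpler proof. One contact flow shrinks the link onto a set of dimension at most n−2, which generically has no Reeb chords. An action argument then discards all long chords, and the open mapping theorem splits the remaining algebra. We use no Reeb dynamics of handles, no index estimates and no Morse flow trees.

## 1. Introduction

Let $X^{2n}$, with $n>2$ and $c_1(X)=0$, be a ball with disjoint Weinstein handles of indices $1\le k\le n-2$. Let $\Lambda\subset V=\partial X$ be a link of Legendrian spheres that crosses each handle as a product $D^k\times\Lambda_{\rm sub}$. Karlsson [K, Theorem 1.1] showed that, over $\mathbb Z_2$,
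$$\mathcal A(V,\Lambda)\simeq \mathcal A_D *_{\mathcal A_S}\mathcal A_H ,$$
where the algebras in the pushout are those of pieces of a dipped copy of $\Lambda$ in 1-jet spaces. The precise statement is Theorem 1 below.

### Known results

Karlsson's proof, the only one I know, follows the four-dimensional work of Ekholm and Ng [EN]. It has four ingredients:

1. a reduction from a sphere to a Darboux chart, used for both $\Lambda$ and $\Lambda_{\rm sub}$ and referred to the proof of [EN, Lemma 5.10];
2. the Reeb flow in handles with irrational ellipsoids as cross-sections;
3. index and action arguments, referred to [EN], that control discs in the handles and remove anchoring planes;
4. Ekholm's correspondence between discs and Morse flow trees [E1].

Pushout theorems within one jet space are due to Sivek [Siv] and, using flow trees, to Harper and Sullivan [HS]. Asplund and Ekholm [AE] and Asplund [A] prove gluing theorems for general Weinstein manifolds. These also analyse the dynamics of thin handles, and their pieces are not in general jet-space algebras. The related comparison of $V$ with the contactization of a page is discussed in [CDG, Appendix A].

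### What is new

We replace ingredients 1–3 by a single localization theorem (Theorem 2). It holds in the boundary of any Weinstein domain and does not use gradings. We replace ingredient 4 by a lemma about one holomorphic function (Lemma 6), so front singularities play no role. One contraction (Proposition 5) supplies the hypotheses of both. The only added tool is the h-principle for isotropic immersions.

Several ideas are borrowed. Compressing a neighbourhood while keeping the contact form bounded above, and then taking a direct limit, is due to Lazarev [L]. Dipping comes from [Sa, K]. The generic absence of chords on subcritical isotropics is used in [AE]. Holomorphic projections to a plane are a familiar way to control discs; see [D1, §2.3] and [AE, §2.3].

### Standard results used

Put $d=n-1$. We write $R$ for the Reeb field and $\ell$ for the length of a chord, or the total length of a word. A *disc* is a holomorphic disc in a symplectization, for a cylindrical almost complex structure, with boundary on the cylinder over a Legendrian and exactly one positive puncture.

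Call a linear map of chord algebras *$L$-bounded* if it sends each word $a_1\cdots a_r$ to a sum of words $\mathbf b_1\cdots\mathbf b_r$ with $\ell(\mathbf b_i)\le L\,\ell(a_i)$.

**(F1) Definition** [EGH, BEE, E3]. For a nondegenerate contact form $\alpha$ and generic $J$, the algebra $\mathcal A(\Lambda,\alpha)$ is the free unital $\mathbb Z_2$-algebra on the chords. Its differential counts rigid discs anchored in $X$. The negative ends of a disc have total length at most that of its positive chord. So the differential is 1-bounded, and no anchors occur when the positive chord is shorter than every closed orbit.

**(F2) Invariance** [EGH, BEE, E3]; see [E2, EHK] for the homotopies. If $\alpha_+/L<\alpha_-<\alpha_+$, the cobordisms between these forms give a 1-bounded DGA map $\mathcal A(\Lambda,\alpha_+)\to\mathcal A(\Lambda,\alpha_-)$ and an $L$-bounded DGA map back. They are inverse up to $L$-bounded chain homotopies. The bounds are Stokes' theorem for the discs being counted.

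These two statements define the quasi-isomorphism type $\mathcal A(V,\Lambda)$ and make it a Legendrian isotopy invariant. We take these foundations as given, as does [K, §2.3].

**(F3) Regularity and compactness** [D1, Proposition 3.13], [BEHWZ]. For generic $J$ all discs are regular. Let $J_i\to J$, and let $u_i$ be $J_i$-discs in $\mathbb R\times V$ with a fixed positive chord shorter than every closed orbit. Then a subsequence converges to a finite tree of $J$-discs, each attached by its positive puncture to a negative puncture of its parent. The projections to $V$ converge uniformly.

**(F4) Monotonicity** [Sik, Proposition 4.3.1]. A nonconstant holomorphic curve that passes through the centre of a small ball of fixed radius, and is proper and without boundary in that ball, has area at least some $\hbar>0$. The constant is uniform for centres in a compact set and for nearby $J$.

**(F5) Gromov's h-principle** [CE, §7.2]. Let $N$ be a compact manifold and $\xi$ a contact structure. Every monomorphism $TN\to\xi$ with isotropic image is homotopic, through such maps, to the differential of an isotropic immersion. Isotropic immersions whose differentials are so homotopic are homotopic through isotropic immersions.

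## 2. Setting and statement

We first put Karlsson's hypotheses and her three pieces into coordinates. All handles are treated at once, and we suppress the label of the handle. Put $m=d-k\ge1$, and let $\lambda_0$ be the radial Liouville form on a complex vector space.

### The diagram and the handles

The attaching link $\Upsilon$ and the part of $\Lambda$ outside the handles lie in a Darboux ball. By the contact disc theorem [G, Theorem 2.6.7], its coordinates extend to an identification of $S^{2n-1}\setminus\{\rm pt\}$ with $E_D=J^1\mathbb R^d$. Let $\alpha_D$ be the standard form and $\pi:E_D\to\mathbb C^d$ the Lagrangian projection.

A handle is modelled on $\mathbb C^{m+1}\times\mathbb R^k\times\mathbb R^k$, with coordinates $(\zeta,P,Q)$, Liouville form $\lambda_0+2P\,dQ+Q\,dP$ and Liouville flow $(e^{t/2}\zeta,e^{2t}P,e^{-t}Q)$. The *attaching region* is a neighbourhood of $\{\zeta=P=0\}$ in $\{|Q|=1\}$, embedded in $E_D$ as a neighbourhood of $\Upsilon$. Its Reeb field $Q\cdot\partial_P$ preserves $\zeta$ and $Q$.

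We may take this embedding to preserve contact forms, after a contact isotopy supported near $\Upsilon$. To pass from a form $\alpha$ to $e^F\alpha$, solve $dh_t(R_{e^{tF}\alpha})=-F$ with $h_t=0$ on a hypersurface that contains $\Upsilon$ and is tangent to the contact planes along it. The contact flow of $h_t$ fixes $\Upsilon$ and matches the forms nearby.

The manifold $V$ is the union of $S^{2n-1}\setminus\Upsilon$ and the belt spheres. Near a belt sphere its points are Liouville trajectories, and the belt sphere consists of the nonconstant trajectories in $\{Q=0\}$. The product hypothesis [K, (3.2)] says that, near the belt sphere, $\Lambda$ consists of the trajectories in
$$\{\zeta\in\mathbb R_{>0}\Lambda_{\rm sub},\ P=0\},\qquad \Lambda_{\rm sub}\subset S^{2m+1}.$$
As in [K, §3.2], we regard $\Lambda_{\rm sub}$ as lying in a Darboux chart $J^1\mathbb R^m\subset S^{2m+1}$. After a small perturbation we have:

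**(G)** The chords of $\Lambda_{\rm sub}$ in $J^1\mathbb R^m$ and the *diagram chords* of $\Lambda$ in $E_D$ are nondegenerate. No chord of $\Lambda\cup\Upsilon$ in $E_D$ has an endpoint on $\Upsilon$.

The last condition is generic because $(k-1)+d<2d$.

### The handle chart

Let $E_H=J^1(\mathbb R^k\times\mathbb R^m)$, with one copy per handle and $\alpha_H=dz-p\,dq-y\,dx$. Put
$$\rho=|q|,\qquad \tau=p\cdot q/\rho,\qquad \nu=|(p,x,y,z)|.$$
Thus $\tau$ is the momentum conjugate to $\rho$. Lift the chart of $S^{2m+1}$ to a map $\iota:J^1\mathbb R^m\to\mathbb C^{m+1}\setminus0$ with $\iota^*\lambda_0=dz-y\,dx$, and define
$$e_\varepsilon(q,p,x,y,z)=\big(\sqrt\varepsilon\,\iota(x,y,z+p\cdot q),\,-\varepsilon p,\,q\big).$$
This map pulls the Liouville form back to $\varepsilon\alpha_H$ and meets each trajectory at most once. For $\rho>0$ the trajectory reaches $\{|Q|=1\}$ at time $\log\rho$, at the point
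$$\big(\sqrt{\varepsilon\rho}\;\iota(x,y,z+p\cdot q),\,-\varepsilon\rho^2p,\,q/\rho\big).\tag{1}$$
Hence, for small $\varepsilon$, any given box $\{\rho\le10,\ \nu\le b\}$ embeds in $V$ arbitrarily near the belt sphere. In it, $\Lambda=\{p=0\}\times\Lambda_{\rm sub}$ and $\alpha_D=\varepsilon\rho\,\alpha_H$.

For positive functions $c,F$ of $q$, let $\Theta_{c,F}$ be the contactomorphism of $E_H$ lifting $(q,x,z)\mapsto(q,cx,Fz)$. It multiplies $\alpha_H$ by $F$. Put
$$\Lambda[c,F]=\Theta_{c,F}(\{p=0\}\times\Lambda_{\rm sub}).$$
Fix $f_0>0$ with $f_0=\rho$ for $\rho\ge1/4$. Our *handle chart* is $e_\varepsilon\circ\Theta_{1,f_0}^{-1}$, restricted to a large box. In it $\Lambda=\Lambda[1,f_0]$, and $\alpha_D=\varepsilon\alpha_H$ for $\rho\ge1/4$. Once $\varepsilon$ is fixed we dilate $E_D$, so that $\alpha_D=\alpha_H$ there.

### Dipping

Fix a positive Morse function $f$ on $\mathbb R^k$, equal to $\rho$ for $\rho\ge4$, such that for $\rho\ge1$
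$$\partial_\rho\log f=(\rho-2)\,\kappa(q)\quad\text{with }\kappa>0.\tag{2}$$
Karlsson's dipping function is of this type. It has a minimum $h$ at the origin, critical points $m_1,s_1$ on a sphere of radius less than 1, and critical points $m_2,s_2$ on $\{\rho=2\}$.

Let $c_0(\rho)$ be smooth and nondecreasing, zero exactly for $\rho\le8$, and equal to 1 for $\rho\ge9$. Put $c=\delta+(1-\delta)c_0$. The *dipped link* $\Lambda^\delta$ is obtained by replacing $\Lambda[1,f_0]$ with $\Lambda[c,c^2f]$. The factor $c$ makes $\Lambda_{\rm sub}$ small, as [K, Lemma 3.1] also requires. The new part consists of the points
$$\big(q,\ z\,d(c^2f)-cf\,(x\cdot y)\,dc,\ cx,\ cfy,\ c^2fz\big),\qquad (x,y,z)\in\Lambda_{\rm sub}.\tag{3}$$
This is continuous in $\delta\in[0,1]$. So one box contains all these modifications, as well as the interpolation from $f_0$ to $f$, and $\Lambda^\delta$ is Legendrian isotopic to $\Lambda$ for $\delta>0$. At $\delta=0$ the part over $\rho\le8$ collapses to the *core*
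$$C=\{\nu=0,\ \rho\le8\}.$$
We include the cores of all handles in the compact set $\Lambda^0$, even where $\Lambda_{\rm sub}$ is empty.

As $\varepsilon\to0$, the part of the chart in $E_D$ shrinks to $\Upsilon$. By (G) and compactness we may therefore fix $\varepsilon$ so small that, for all $\delta\in[0,1]$:

**(G′)** A Reeb segment in $E_D$ between points of $\Lambda^\delta\cup\Upsilon$, one of which lies in the handle chart or on $\Upsilon$, stays in the attaching region. Hence $\zeta$ and $Q$ are constant on it, and by (1) so is $q$.

The three pieces are
$$\Lambda_D=\Lambda^\delta\setminus\{\rho<1\}\subset E_D,\qquad \Lambda_H=\Lambda^\delta\cap\{\rho\le3\}\subset E_H,\qquad \Lambda_S=\Lambda_D\cap\Lambda_H\subset E_H .$$
By (3), a chord of $\Lambda[c,c^2f]$ is a chord of $\Lambda_{\rm sub}$ placed over a critical point of $c^2f$. These are the critical points of $f$, and the chords are nondegenerate. With (G′) this gives exactly Karlsson's generators:

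- for $\Lambda_H$, the chords over all critical points of $f$;
- for $\Lambda_S$, the chords over the critical points on $\{\rho=2\}$;
- for $\Lambda_D$, the chords of $\Lambda_S$ and the diagram chords.

As in [K, §3.2.2], they are graded as chords of the closed link.

**Theorem 1 (Karlsson).** *For small $\delta>0$ there are cylindrical almost complex structures on $\mathbb R\times E_D$ and $\mathbb R\times E_H$ with the following properties.*

1. *For $*=D,H,S$, the discs on $\Lambda_*$ in its jet space are regular and stay away from $\partial\Lambda_*$. Counting the rigid ones defines a DGA $\mathcal A_*$.*
2. *$\mathcal A_S$ is a sub-DGA of $\mathcal A_D$ and of $\mathcal A_H$.*
3. *The pushout $\mathcal A_D*_{\mathcal A_S}\mathcal A_H$ is quasi-isomorphic to $\mathcal A(V,\Lambda)$.*

Since $E_H$ is a disjoint union, $\mathcal A_H$ is a free product over the handles. Karlsson places $\Lambda_H$ in the jet space of $D^k\times S^m$. By Lemma 3 below, enlarging $\mathbb R^m$ to $S^m$ adds no discs. We do not need her assumption that $\Lambda_{\rm sub}$ lies near the standard unknot.

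## 3. Localization

In this section $V^{2d+1}$ is the boundary of any Weinstein domain and $\Lambda$ is a closed Legendrian.

Let $\alpha$ be a contact form and $G$ a function with $dG(R)=1$. By the *flow of $G$* we mean the flow $\sigma_s$ of the contact vector field $Y$ with $\alpha(Y)=-G$. We have $\mathcal L_Y\alpha=-\alpha$, and applying $\mathcal L_Y$ to $\alpha(Y)=-G$ gives $dG(Y)=-G$. Thus
$$\sigma_s^*\alpha=e^{-s}\alpha,\qquad G\circ\sigma_s=e^{-s}G.$$

A *contraction* of $\Lambda$ consists of an open set $U\subset V$, such a pair $(\alpha,G)$ defined near $\overline U$, and a compact set $K\subset U\cap\{G=0\}$, subject to two conditions:

- $K$ is a finite union of submanifolds of dimension less than $d$.
- $\Lambda_s=\sigma_s(\Lambda)$ lies in $U$ for all $s\ge0$, and in any given neighbourhood of $K$ for all large $s$.

A chord is *short* if it is contained in $\overline U$, and *long* otherwise.

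**Theorem 2.** *Suppose $\Lambda$ has a contraction, and the short chords of $\Lambda_j$ are nondegenerate for large integers $j$. Extend $\alpha|_{\overline U}$ generically to $V$. Then, for all large $j$ and every regular $J$, the short chords generate a sub-DGA $\mathcal B_j\subset\mathcal A(\Lambda_j,\alpha)$, and the inclusion is a quasi-isomorphism.*

*Proof.* **Step 1: a gap in lengths.** In $\overline U$ the function $G$ increases along the Reeb flow. So every closed orbit leaves $\overline U$, and so does every nonconstant trajectory from $K$ to $K$. By the usual transversality argument, a generic extension makes the closed orbits and the long chords of all $\Lambda_j$ nondegenerate.

A generic extension also has no trajectory from $K$ to $K$. It suffices to exclude first returns, and a first return passes exactly once through some small flow box outside $\overline U$. Replacing $\alpha$ by $\alpha/(1+h)$, with $h$ supported in that box, adds the contact field of $h$ to $R$. This can move the endpoint in any direction transverse to the flow. By the Sard–Smale theorem, first returns generically lie in manifolds of dimension at most $2(d-1)+1-(2d+1)<0$. So there are none.

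It follows that the minimal length of a long chord of $\Lambda_j$ tends to infinity. Otherwise a subsequence of long chords would converge to a nonconstant trajectory from $K$ to $K$. The length of a short chord is the difference of $G$ at its endpoints, so it is at most $2e^{-j}\max_\Lambda|G|$. By (F1), $\mathcal B_j$ is therefore a sub-DGA for large $j$.

**Step 2: decreasing contact forms.** Let $\chi:V\to[0,1]$ be supported in $U$ and equal to 1 near the compact set $K\cup\bigcup_{s\ge0}\Lambda_s$. Let $\psi:\mathbb R\to\mathbb R$ be bounded, with $0\le\psi'\le1$, and equal to the identity near $G(\Lambda)$. Let $\phi_s$ be the contact isotopy of $V$ with Hamiltonian
$$h_s=-\chi\,e^{-s}\psi(e^sG).$$
Near $\Lambda_s$ we have $h_s=-G$, so $\phi_s(\Lambda)=\Lambda_s$. Moreover
$$dh_s(R)=-d\chi(R)\,e^{-s}\psi(e^sG)-\chi\,\psi'(e^sG),$$
so $-B<dh_s(R)<Be^{-s}$ for some constant $B$. Put
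$$\alpha_s=\exp(Be^{-s})\,\phi_s^*\alpha .$$
Then $\partial_s\log(\alpha_s/\alpha)=-Be^{-s}+dh_s(R)\circ\phi_s$ lies in $(-2B,0)$. With $L=e^{2B}$ this gives
$$\alpha_j/L<\alpha_{j+1}<\alpha_j .$$
The algebra $\mathcal A_j=\mathcal A(\Lambda,\alpha_j)$ is $\mathcal A(\Lambda_j,\alpha)$, with lengths multiplied by a constant in $[1,e^B]$.

**Step 3: the limit.** By (F2) there are 1-bounded homotopy equivalences $\Phi_j:\mathcal A_j\to\mathcal A_{j+1}$. For large $j$, every long chord of either algebra is more than $L$ times as long as every short chord of either. So $\Phi_j$, its homotopy inverse and both homotopies preserve the short subalgebras. Hence $\Phi_j$ induces an isomorphism on the homology of the quotient complexes,
$$H(\mathcal A_j/\mathcal B_j)\cong H(\mathcal A_{j+1}/\mathcal B_{j+1}).$$
The maps $\Phi_i$ do not increase length, while long chords become arbitrarily long. So every element of $\mathcal A_j$ is eventually mapped into some $\mathcal B_i$. Therefore $H(\mathcal A_j/\mathcal B_j)=0$. ∎

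The next lemma shows that $\mathcal B_j$ can be computed near $K$.

**Lemma 3.** *Let $K'$ be a compact subset of a relatively compact open set $N$ in any manifold with a contact form. Let $J$ be cylindrical. There are $\ell_0>0$ and a neighbourhood $N'$ of $K'$ such that the following holds for all cylindrical $J'$ close to $J$ over $N$. Every $J'$-disc with boundary over $N'$ and positive chord shorter than $\ell_0$ lies in $\mathbb R\times N$.*

*Proof.* Choose open sets $K'\subset N'\Subset N''\Subset N$, and let $r$ be the symplectization coordinate. A disc that leaves $\mathbb R\times N$ passes, after translation, through a point of $\{0\}\times\partial N''$. A ball of fixed radius about that point lies in $(-1,1)\times(N\setminus N')$. The disc is proper and has no boundary in this ball, so by (F4) it has $d(e^r\alpha)$-area at least $\hbar$ there.

By Stokes' theorem and the nonnegativity of $d\alpha$ on the disc, the area of its part in $\{r\le1\}$ is at most $e\ell$, where $\ell$ is the length of the positive chord. Take $\ell_0=\hbar/e$. ∎

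## 4. Constructing the contraction

We return to the setting of §2. Write $E_D=\mathbb C^d\times\mathbb R$ with $\alpha_D=dG_0+\lambda_0$, where $G_0$ is the last coordinate. The flow of $G_0$ is the dilation $(v,G_0)\mapsto(e^{-s/2}v,e^{-s}G_0)$. We shall use this flow on the diagram and scale towards the cores in the handles. To join the two flows, we first make the cores radial.

By (1), the set $\widehat C=(C\cap\{\rho>0\})\cup\Upsilon$ is a smooth isotropic cylinder in $E_D$. It is parametrized by $\Upsilon\times[0,\sqrt8]$, with second coordinate $t=\sqrt\rho$. Its components have dimension $k\le d-1$. By (G′), $\pi$ embeds it.

**Lemma 4.** *After a change of coordinates on $E_D$ preserving $\alpha_D$, this cylinder is $(a,t)\mapsto(e^{-t}g(a),0)$ for an isotropic embedding $g:\Upsilon\to S^{2d-1}$.*

*Proof.* Let $i_0$ be the given parametrization and $F=d(\pi i_0)$ along $t=0$. Put $g_0=-F(\partial_t)/|F(\partial_t)|$. Let $F_0$ be $F|_{T\Upsilon}$ followed by real orthogonal projection to $g_0^\perp$. The image of $F$ is isotropic, so $F_0$ is an isotropic monomorphism into the contact planes of $S^{2d-1}$ along $g_0$.

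By (F5) there is a homotopy $(g_s,F_s)$ of such pairs ending at $(g,dg)$, where $g$ is an isotropic immersion. Since $2(d-2)<2d-1$, we may take $g$ to be an embedding. General position applies here and below because a small contact isotopy of one local branch can move a point in any direction.

Put $i_1(a,t)=(e^{-t}g(a),0)$, an isotropic embedding. The map $F$ is linearly homotopic to $F_0\oplus(-g_0)$, and the maps $F_s\oplus(-g_s)$ continue this homotopy to $d(\pi i_1)$ along $t=0$. All these maps are isotropic monomorphisms. The cylinder retracts to $t=0$ and $E_D$ is contractible, so (F5) joins $i_0$ to $i_1$ by isotropic immersions $i_s$. Since $2(d-1)+1<2d$, we may assume that every $\pi i_s$ is an embedding.

Choose compactly supported functions $h_s$ on $\mathbb C^d$ which, along $\pi i_s$, satisfy
$$h_s=\alpha_D(\partial_si_s),\qquad dh_s=-d\lambda_0(\pi_*\partial_si_s,\,\cdot\,).$$
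These conditions are compatible because $i_s^*\alpha_D=0$ for all $s$. The contact isotopy with Hamiltonian $h_s\circ\pi$ preserves $\alpha_D$ and carries $i_0$ to $i_s$. ∎

**Proposition 5.** *For small $\delta>0$ the link $\Lambda^\delta$ has a contraction with the following additional structure. There is a continuous function $\bar\rho:\overline U\to[0,4]$, invariant under the Reeb flow and under $\sigma_s$, such that:*

1. *On $\Lambda^\delta$, $\bar\rho$ equals $\min(\rho,4)$ in the handle chart and $4$ outside it.*
2. *The set $\{\bar\rho<4\}$ lies in the handle chart. There $\bar\rho=\rho$, $\alpha=\alpha_H$ and*
$$\sigma_s(q,p,x,y,z)=(q,\,e^{-s}p,\,e^{-s/2}x,\,e^{-s/2}y,\,e^{-s}z).\tag{4}$$
3. *The set $\{\bar\rho\ge1/2\}$ lies in $E_D$. There $\alpha=\alpha_D$, and $\sigma_s$ is the restriction of a flow on all of $E_D$ that multiplies $\alpha_D$ by $e^{-s}$.*

*Proof.* Use the coordinates of Lemma 4, and put
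$$K=C\cup\{(e^{-t}g(a),0):t\ge\sqrt8\}\cup\{0\}.$$
This is a finite union of submanifolds of dimension at most $d-1$.

**The diagram.** Let $\Lambda_{\rm out}=\Lambda^0\setminus\{\rho<7\}$, and consider the outer cone
$$\Gamma=\{e^{-t}g(a):-\infty<t\le\sqrt6\}\subset\mathbb C^d .$$
By (G′), the compact set $\pi(\Lambda_{\rm out})\cap\Gamma$ misses $\pi(\widehat C)$. Since $d+(d-1)<2d$, we can make this set empty by a further change of coordinates, the lift of a small Hamiltonian isotopy supported away from $\pi(\widehat C)$.

The complement of $\Gamma$ is star-shaped. So the forward dilation orbit of $\Lambda_{\rm out}$, together with the origin, has a bounded open neighbourhood $O$ with $\pi(\overline O)\cap\Gamma=\emptyset$. In particular $\overline O$ lies in $E_D\setminus\Upsilon\subset V$ and misses $C\cap\{\rho\le6\}$.

**The handles.** Let $\gamma(\rho)$ be smooth and nondecreasing, zero for $\rho\le4$ and equal to $\sqrt\rho$ for $\rho\ge5$. Put
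$$G_1=z-\tfrac12x\cdot y+\gamma(\rho)\tau .$$
Its vector field is the generator of (4) plus the cotangent lift $\gamma\partial_\rho-\gamma'\tau\partial_\tau$. The lift preserves $x,y,z$ and the angular momentum $\varpi$, and it does not increase $|p|^2=\tau^2+|\varpi|^2/\rho^2$. So under the flow of $G_1$, the function $\nu$ decays at least as fast as $e^{-s/2}$.

**Gluing.** Let $\beta(\rho)$ be 0 for $\rho\le5$ and 1 for $\rho\ge6$. On the tube $T=\{\rho<8,\ \nu<\eta\}$ put
$$\alpha=\alpha_H,\qquad G=(1-\beta)G_1+\beta G_0,\qquad\bar\rho=\min(\rho,4).$$
On $O$ put $\alpha=\alpha_D$, $G=G_0$ and $\bar\rho=4$. For small $\eta$ we have $T\cap O\subset\{\rho>6\}$, so the definitions agree. Since $d\rho(R)=0$, we have $dG(R)=1$. Also $G$ vanishes on $K\subset T\cup O$. Property 2 and the invariance of $\bar\rho$ are immediate.

Near $C\cap\{\rho\ge1/2\}$, which $\pi$ embeds, the function $G-G_0$ is Reeb invariant and vanishes for $\rho\ge6$. It therefore equals $h\circ\pi$ there, for some $h$ compactly supported in $\mathbb C^d\setminus\pi(\overline O)$. After decreasing $\eta$, we have $G=G_0+h\circ\pi$ on all of $\{\bar\rho\ge1/2\}$. The flow of $G_0+h\circ\pi$ is complete, since it scales this function and covers a flow on $\mathbb C^d$ that is radial outside a compact set. This proves property 3.

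**Convergence.** On $C\cap\{\rho\ge5\}$, both $G_0$ and $G_1$ vanish and both have vector field $\sqrt\rho\,\partial_\rho$. Hence so does $G$. Thus the whole compact set $\Lambda^0\setminus\{\rho<5\}$ flows to the origin, which is a sink.

The basin of a sink is open, and its compact subsets converge uniformly. So the basin contains $\{\rho=5,\ \nu\le\eta'\}$ for some $0<\eta'<\eta$. By (3), for small $\delta$ it also contains $\Lambda^\delta\setminus\{\rho<5\}$, and $\nu\le\eta'$ on the rest of $\Lambda^\delta$. This gives property 1.

It remains to take $a_i\in\Lambda^\delta\cap\{\rho\le5\}$ and $s_i\to\infty$, and to show that a subsequence of $\sigma_{s_i}(a_i)$ approaches $K$. If the trajectory has not reached $\rho=5$ by time $s_i$, then $\nu(\sigma_{s_i}(a_i))\le e^{-s_i/2}\eta'$. Otherwise
$$\sigma_{s_i}(a_i)=\sigma_{t_i}(b_i),\qquad \rho(b_i)=5,\qquad \nu(b_i)\le e^{-(s_i-t_i)/2}\eta' .$$
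If $t_i\to\infty$, these points tend to the origin. If $t_i$ is bounded, then $b_i$ approaches $C$, so $\sigma_{t_i}(b_i)$ approaches $K$.

Finally, let $U\Subset T\cup O$ be a neighbourhood of the compact set $K\cup\bigcup_{s\ge0}\sigma_s(\Lambda^\delta)$. ∎

## 5. Proof of Theorem 1

Fix this contraction. Write $\Lambda_j=\sigma_j(\Lambda^\delta)$ and $\Lambda_{*,j}=\sigma_j(\Lambda_*)$. The pieces $\Lambda_{D,j}$ and $\Lambda_{H,j}$ are the parts of $\Lambda_j$ where $\bar\rho\ge1$ and $\bar\rho\le3$.

By Proposition 5, $\Lambda_{*,j}$ is the image of $\Lambda_*$ under a diffeomorphism of its jet space that multiplies the contact form by a constant. Such a map identifies chords. After rescaling $r$, it also identifies cylindrical structures and discs. So it suffices to prove the theorem for the pieces $\Lambda_{*,j}$, for one large $j$.

### Generators

The function $\bar\rho$ is constant on a short chord. So every short chord is a chord of $\Lambda_{D,j}$ in $E_D$ or of $\Lambda_{H,j}$ in $E_H$. Conversely, the chords of these pieces have length $O(e^{-j})$ and endpoints near $K$, so they are short for large $j$.

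Thus the chords of $\Lambda_{D,j}$, $\Lambda_{H,j}$ and $\Lambda_{S,j}$ are exactly the short chords with $\bar\rho\ge2$, $\bar\rho\le2$ and $\bar\rho=2$, respectively. They are nondegenerate, so Theorem 2 gives
$$\mathcal B_j\simeq\mathcal A(V,\Lambda).\tag{5}$$

### The wall

The region $U\cap\{1<\bar\rho<3\}$ lies in the contactization of $T^*\mathbb R_\rho\times T^*(S^{k-1}\times\mathbb R^m)$. Choose a cylindrical $J$ on $\mathbb R\times V$ which there lifts a product structure that is standard on the first factor. Then
$$w=t+i\tau,\qquad t=\bar\rho-2,$$
is $J$-holomorphic on this region. By (2), (3) and (4), on the part of $\Lambda_j$ in the region we have
$$\tau=\mu t,\qquad\text{where }\mu=\kappa(q)\,z.\tag{6}$$

Put $U_D=U\cap\{\bar\rho>1/2\}$ and $U_H=U\cap\{\bar\rho<7/2\}$. Fix $j$ so large that (5) holds, that $|\mu|\le1/2$, and that short chords are shorter than all closed orbits. We also require that Lemma 3 apply to discs with short positive chord for each of the pairs
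$$K\subset U\ \text{ in }V,\qquad K\cap\{\bar\rho\ge1\}\subset U_D\ \text{ in }E_D,\qquad K\cap\{\bar\rho\le3\}\subset U_H\ \text{ in }E_H.$$

**Lemma 6.** *Consider a $J$-disc on $\Lambda_j$ with short positive chord. If $t\ge0$ on that chord, then $t\ge0$ on the whole disc. The same holds for $t\le0$.*

*Proof.* By Lemma 3 the disc lies over $U$, so $t$ is a function on its domain. Both $t$ and $w$ are constant on chords, so they extend continuously over the punctures. Let $\Omega$ be the subset $\{|t|<1\}$ of the closed disc. The map $w:\Omega\to\{|\operatorname{Re}w|<1\}$ is proper, bounded, and holomorphic in the interior.

Suppose $w$ is constant near an interior point. Then it is constant on a component of the interior part of $\Omega$. That component is open and closed in the open disc, so $t$ is constant and we are done. We may therefore assume that $w$ is an open map on the interior.

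The two regions $\{|t|<1,\ \pm\tau>|t|/2\}$ are connected and unbounded. By (6) they contain no boundary value of $w$. So the image of $w$ meets each in an open, closed and bounded subset, which must be empty. Hence
$$|\tau|\le|t|/2\quad\text{on }\Omega .$$
By openness, $t$ has no interior zero, so it has a constant sign in the interior.

It remains to exclude $t=0$ at the positive puncture. Suppose this happens. Replacing $w$ by $-w$ preserves (6), so assume $t>0$ in the interior. Take holomorphic strip coordinates $s+i\theta\in[0,\infty)\times[0,1]$ at the puncture. The side $\theta=0$ tends to the start of the chord and the side $\theta=1$ to its end.

Along the chord $q$ is constant and $z$ increases. So the limits of $\mu$ on the two sides satisfy $\mu_0<\mu_1$. Choose $b\in(\mu_0,\mu_1)$ and put
$$I(s)=\int_0^1(t+b\tau)\,d\theta .$$
Then $I>0$, because $|b\tau|\le t/4$, and $I(s)\to0$ as $s\to\infty$. But for large $s$ the Cauchy–Riemann equations give
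$$I'(s)=\int_0^1\partial_\theta(\tau-bt)\,d\theta=\big[(\mu-b)\,t\big]_{\theta=0}^{\theta=1}\ge0 .$$
This is a contradiction. ∎

### Conclusion

Choose a regular $J'$ close to $J$. If it is close enough, every $J'$-disc on $\Lambda_j$ with short positive chord $a$ satisfies
$$\bar\rho(a)\ge2\ \Rightarrow\ \bar\rho>\tfrac32\text{ on the disc},\qquad \bar\rho(a)\le2\ \Rightarrow\ \bar\rho<\tfrac52\text{ on the disc}.\tag{7}$$
Indeed, there are finitely many short chords. By (F3), counterexamples with $J'\to J$ would converge to a tree of $J$-discs. Lemma 6, applied from the root downwards, puts the whole tree in $\{\bar\rho\ge2\}$ in the first case and in $\{\bar\rho\le2\}$ in the second. This contradicts uniform convergence.

Extend $J'$ from $U_D$ to $E_D$, and from $U_H$ to $E_H$, in any cylindrical way. By Lemma 3, every disc on $\Lambda_{D,j}$ in $\mathbb R\times E_D$ lies over $U_D$, so it is a disc in $\mathbb R\times V$. Conversely, take a disc in $\mathbb R\times V$ whose positive chord is a chord of $\Lambda_{D,j}$. By Lemma 3 and (7) it lies over $U\cap\{\bar\rho>3/2\}$. So it is a disc in $\mathbb R\times E_D$ that stays away from $\partial\Lambda_{D,j}$.

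The two sets of discs therefore coincide, with the same linearized operators, and by (F1) there are no anchors. The same argument applies to $H$ and to $S$. Thus the jet-space counts define sub-DGAs $\mathcal A_D,\mathcal A_H,\mathcal A_S$ of $\mathcal B_j$, which proves parts 1 and 2.

The generators of $\mathcal B_j$ are the union of those of $\mathcal A_D$ and $\mathcal A_H$, and the common ones are those of $\mathcal A_S$. All four algebras are free. So DGA maps from $\mathcal A_D$ and $\mathcal A_H$ that agree on $\mathcal A_S$ extend uniquely to $\mathcal B_j$. That is,
$$\mathcal B_j=\mathcal A_D*_{\mathcal A_S}\mathcal A_H .$$
With (5), this proves part 3. ∎

## 6. A complement on the almost complex structures

As in [K], the algebras of the pieces with boundary are defined using suitably chosen almost complex structures. We do not claim that arbitrary ones work. For the contracted pieces, the proof allows a small generic perturbation of any $J$ that makes $w$ holomorphic. In particular, $J$ may be standard outside the handle charts.

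When the bases of the jet charts fit together to a manifold $M$ and the link lies in $J^1M$, Theorem 2 removes even this restriction. This is the natural setting for flow trees. The result is not needed for Theorem 1.

**Corollary 7.** *Let $V$ be the boundary of a Weinstein domain, and let $M\subset V$ be a compact Legendrian submanifold with no closed component. Let $\Lambda$ be a closed Legendrian in a standard neighbourhood $\{|y|<b,\ |z|<b\}\subset J^1(\operatorname{int}M)$. Then $\mathcal A(V,\Lambda)\simeq\mathcal A(J^1M,\Lambda)$, where the right side is the ordinary jet-space algebra, formed over the double of $M$.*

*Proof.* Perturb $\Lambda$ so that its chords in $J^1M$ are nondegenerate. Let $W$ be the negative gradient of a Morse function on $M$ with no critical point of index $d$, pointing inwards along $\partial M$. Scale $W$ to be $C^1$-small.

The flow of $G=z+y(W)$ is the lifted flow of $W$ composed with $(y,z)\mapsto e^{-s}(y,z)$. It contracts $\Lambda$ onto the union of the unstable manifolds of $W$, which have dimension less than $d$. Theorem 2 and Lemma 3 give $\mathcal A(V,\Lambda)\simeq\mathcal A(J^1M,\Lambda_j)$ for large $j$. Invariance in jet spaces [EES, D2] finishes the proof. ∎
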